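\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}\Large\bf
Uniform location of the zeros of Laguerre polynomials with arbitrary complex parameter
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We locate each zero of the Laguerre polynomial $L_n^{(\alpha)}$, for every degree $n$ and every complex $\alpha$. The zeros are matched with the $n$ solutions of an explicit quantization rule. Measured in units of the local spacing, the error is at most an absolute constant, and it decays at the optimal rate away from the turning points. We deduce that the Wasserstein distance between the rescaled zero counting measure and an explicit measure is always of exact order $n^{-1}(1+|\alpha|/n)^{1/2}$. In the limit we obtain the asymptotic zero distribution for all complex sequences with $\alpha_n/n$ convergent. This includes the theorem of Kuijlaars and McLaughlin on the sensitivity of the zeros to the distance from $\alpha_n$ to the integers.

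The proof uses Liouville--Green estimates on a flat surface built from one triangle. The estimates remain uniform when the triangle degenerates.
\end{abstract}

\section{Introduction}

The Laguerre polynomials
\begin{equation}\label{explicit}
L_n^{(\alpha)}(z)=\sum_{l=0}^n\binom{n+\alpha}{n-l}\frac{(-z)^l}{l!}
\end{equation}
have positive zeros if $\alpha>-1$, see \cite{Szego}. For other values of $\alpha$ the zeros line up along curves in the complex plane. These curves are usually studied through the polynomials $L_n^{(\alpha_n)}(nz)$, where
\begin{equation}\label{limitA}
-\alpha_n/n\to A .
\end{equation}

For real $\alpha_n$ the limit distribution of the zeros is known. It is a Marchenko--Pastur law in the classical range \cite{DS}, and it lives on an open arc if $A>1$, see \cite{SV,MMO,KM1,DW}. For $0<A<1$, Kuijlaars and McLaughlin \cite[Theorem 1.2]{KM2} discovered that $A$ does not determine the limit. If $\dist(\alpha_n,\mathbb Z)^{1/n}\to e^{-r}$, then the limit lives on an interval together with a loop $\Gamma_r$, which shrinks to the origin as $r\to\infty$. D\'{\i}az Mendoza and Orive \cite{DO} proved the analogous statement for $A=1$. Non-real $A$ were treated by Atia, Mart\'{\i}nez-Finkelshtein, Mart\'{\i}nez-Gonz\'alez and Thabet \cite{AMMT}, and the limit then lives on a single arc.

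Finer results exist in particular regimes. Complete expansions of individual zeros are given in \cite{KKMM} for $\alpha=-n-1$, and in \cite{DGRS} for generalized Bessel polynomials, which correspond to real $A>1$. The expansions of Dunster \cite{Du} allow a turning point to merge with the origin, and \cite{DV} contains a rate of convergence to the Marchenko--Pastur law. We know of no estimate that holds across the transitions between all the regimes. In these transitions the turning points may collide with each other or with the origin, the arc may close up into a loop, and the loop may detach and collapse.

Our aim is one estimate that covers all zeros, all $n\ge1$ and all $\alpha\in\C$. By complex conjugation we may assume $\Im\alpha\ge0$. We put
\[
N=n+\tfrac12,\qquad M=N+\alpha,\qquad
\beta_1=(\sqrt N-\sqrt M)^2,\qquad \beta_2=(\sqrt N+\sqrt M)^2,
\]
with principal square roots, and
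\[
D(z)=(z-\beta_1)(z-\beta_2)=(z-\alpha)^2-4Nz .
\]
Let $d(z,z')\in[0,\infty]$ be the distance on $\C$ defined by the length element
\begin{equation}\label{metric}
\frac{|D(z)|^{1/2}}{2\pi|z|}\,|dz| .
\end{equation}
In this metric consecutive zeros will be about one unit apart. A \emph{trajectory} is a maximal arc in $\C\setminus\{0,\beta_1,\beta_2\}$ on which $D(z)z^{-2}dz^2<0$. If $\Re\alpha<0$, we also use the strip
\[
\Sigma=\{\zeta\in\C : \max(0,\Re M)\le\Re\zeta\le N\}.
\]

\begin{theorem}\label{thm1}
For every real $N>0$ the following hold.
\begin{enumerate}
\item[\rm(a)] If $\Im\alpha>0$, then exactly one trajectory $\gamma$ joins $\beta_2$ to $\beta_1$, and its length in the metric \eqref{metric} is $N$. Let $Z:[0,N]\to\C$ be its arclength parametrization, with $Z(0)=\beta_2$. If $\Re\alpha<0$, then $Z$ extends from $\Sigma\cap\mathbb R$ to a continuous function on $\Sigma$ that is analytic in the interior.
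\item[\rm(b)] The function $Z$ is jointly continuous in $(\alpha,\zeta)$ and extends continuously to real $\alpha$. On $\Sigma$ it tends to $0$ as $\Im\zeta\to+\infty$, locally uniformly for $\Re\alpha<0$, $\Im\alpha\ge0$. We put $Z(x+i\infty)=0$.
\item[\rm(c)] If $-N\le\alpha<0$, then the sets $Z([M,N]+ih)$, $0\le h\le\infty$, are pairwise disjoint. For $0<h<\infty$ they are simple closed curves around $0$.
\end{enumerate}
\end{theorem}

The existence and uniqueness of $\gamma$ are due to \cite{AMMT}. We give another proof, because we need the construction behind it. Integration shows that $z=Z(\zeta)$ solves the elementary equation
\[
N\log\frac{z-\alpha+R}{z-\alpha-R}+M\log\frac{z+\alpha+R}{z+\alpha-R}-R=2\pi i\zeta,\qquad R^2=D(z),
\]
where the logarithms are continued from the value $0$ at $\beta_2$.

Now we define the approximate zeros. Let
\[
J(w)=\log\Gamma(w+\tfrac12)-w\log w+w-\tfrac12\log2\pi,\qquad w\in\C\setminus(-\infty,0],
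\]
with the branches that are real for $w>0$, and put
\begin{equation}\label{deftau}
\tau=-\frac{J(-M)}{2\pi i}.
\end{equation}
For real $\alpha$ we take the limit from $\Im\alpha>0$. This gives $\tau=i\infty$ if $\alpha\in\{-1,\dots,-n\}$. For $k=1,\dots,n$ let
\[
x_k=k-\tfrac14,\qquad \delta_k=1+\dist(x_k,\{0,N,M\}).
\]
We call the index $k$ \emph{shifted} if $x_k>\Re M$. In that case $\zeta_k$ denotes the point of $\Sigma$ nearest to $x_k+\tau$. For all other $k$ we put $\zeta_k=x_k$. Finally, let
\[
w_k=Z(\zeta_k).
\]

\begin{theorem}\label{thm2}
There is an absolute constant $C$ such that, for every $n\ge1$ and every $\alpha$ with $\Im\alpha\ge0$, the zeros of $L_n^{(\alpha)}$, counted with multiplicity, can be numbered $z_1,\dots,z_n$ so that
\begin{equation}\label{main}
d(z_k,w_k)\le\frac{C}{\delta_k}
\qquad\text{and}\qquad
|z_k-w_k|\le C\,\frac{\sqrt{n+|\alpha|}}{\delta_k^{3/2}},\qquad k=1,\dots,n .
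\end{equation}
\end{theorem}

To pass to measures, we write $Z_A$ for the function $Z$ that belongs to $N=1$ and $\alpha=-A$. In general $Z(\zeta)=NZ_A(\zeta/N)$ with $A=-\alpha/N$. For $\Im A\le0$ and $0\le r\le\infty$, let $\mu_{A,r}$ be the image of Lebesgue measure on $[0,1]$ under
\[
F_{A,r}(x)=\begin{cases} Z_A(x), & x\le1-\Re A,\\[2pt] Z_A\big(x+\frac{ir}{2\pi}\big), & x>1-\Re A.\end{cases}
\]
For $\Im A>0$, let $\mu_{A,r}$ be the mirror image of $\mu_{\bar A,r}$ in the real axis. We put
\begin{equation}\label{defeps}
\eps=\eps(n,\alpha)=\min\big\{1,\dist(\alpha,\{-1,\dots,-n\})\big\},
\end{equation}
and we denote by $\mathcal W$ the $L^1$ Wasserstein distance for the Euclidean metric.

\begin{theorem}\label{thm3}
There are absolute constants $c,C>0$ with the following property. Let $n\ge1$ and $\alpha\in\C$, let $\nu$ be the normalized zero counting measure of $L_n^{(\alpha)}(Nz)$, and put $A=-\alpha/N$ and $r=N^{-1}\log(1/\eps)$. Then
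\[
c\,\frac{\sqrt{1+|A|}}{n}\le\mathcal W(\nu,\mu_{A,r})\le C\,\frac{\sqrt{1+|A|}}{n}.
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $(\alpha_n)$ be a complex sequence that satisfies \eqref{limitA} with $A\in\C$.
\begin{enumerate}
\item[\rm(a)] If $A\notin(0,1]$, then the zeros of $L_n^{(\alpha_n)}(nz)$ have the limit distribution $\mu_{A,0}$.
\item[\rm(b)] If $A\in(0,1]$, then they have a limit distribution if and only if $\eps(n,\alpha_n)^{1/n}$ has a limit $e^{-r}$, $0\le r\le\infty$. The limit distribution is then $\mu_{A,r}$.
\end{enumerate}
When the limit distribution exists, all limit points of the zeros lie in its support, with the possible exception of the point $1$ if $A=1$.
\end{corollary}

\begin{remark}
For real $\alpha_n$, and for non-real $A$, Corollary \ref{cor} recovers the limit theorems quoted above. In particular, for $0<A<1$ the measure $\mu_{A,r}$ is the measure $\mu_r$ of \cite{KM2}. The corollary adds the non-real sequences with a real limit, while Theorems \ref{thm2} and \ref{thm3} require no limit to exist. The integers enter through the poles of the Gamma function in \eqref{deftau}: for $\Re M\ge0$, the number $e^{2\pi i\tau}$ is comparable to $1-e^{2\pi i\alpha}$.
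\end{remark}

\begin{remark}
The order $1/\delta_k$ in \eqref{main} cannot be improved. For example, let $\alpha=i$, let $k$ be large and fixed, and let $n\to\infty$. The proof of Lemma \ref{airy} shows that
\[
d(z_k,w_k)\to\Big|\frac{2}{3\pi}|a_k|^{3/2}-x_k\Big|=\frac{5}{72\pi^2k}+O(k^{-2}),
\]
where $a_k$ is the $k$th zero of $\Ai$. Our constants come from a compactness argument, and we do not give numerical values for them.
\end{remark}

\begin{remark}
The exact value of $A$ in Theorem \ref{thm3} matters. For $\alpha=-n-1$ we have $A=1+1/(2N)$. Nevertheless the rescaled zeros away from $1$ are at a distance of order $(\log n)/n$ from the Szeg\H{o} curve, which carries $\mu_{1,0}$, see \cite{CVW}.
\end{remark}

Theorem \ref{thm1} is proved in Section 2, Theorem \ref{thm2} in Section 3, and the statements about measures in Section 4. We work with the differential equation, and not with the Riemann--Hilbert problem used in \cite{KM2,AMMT}. The tools are the gluing of quadratic differentials \cite{Strebel}, Olver's error bounds along progressive paths \cite{Olver}, and the principle that zeros of solutions come in strings \cite{Hille}. Uniformity comes from the Kraus--Nehari inequality, which bounds the error term in the equation by the flat distance to the turning points. Bounds of this kind occur in the work of Dumas \cite{Dumas} on projective structures. They allow us to find all but a bounded number of the zeros. The rest are found by counting, so that no local analysis of merging turning points is needed.

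\section{Proof of Theorem \ref{thm1}}

Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ and $\asymp$ are absolute. Lengths of curves in the $z$-plane refer to \eqref{metric}. We note that
\begin{equation}\label{betas}
\beta_1\beta_2=\alpha^2,\qquad |\beta_1|\le|\beta_2|,\qquad N+|M|\le|\beta_2|\le2(N+|M|).
\end{equation}

\begin{lemma}\label{holder}
If $d=d(z,z')$, then $|z-z'|\le C(d+\sqrt{|z|d}\,)$. A closed curve of length $\ell$ that winds around $0$ lies in the disk $|z|\le C\ell$.
\end{lemma}

\begin{proof}
Let $b=|z-z'|$. A path from $z$ to $z'$ crosses each circle of radius $t\in(0,b)$ about $z$. On that circle $|D|\ge|t-t_1|\,|t-t_2|$, where $t_j=|z-\beta_j|$. Both factors are at least $b/8$ on a set of $t$ of measure at least $b/2$. Hence $d\ge b^2/(32\pi(|z|+b))$, which gives the first claim. For the second, note that for each $z$ on the curve there is a $z'$ on it with $|z-z'|\ge|z|$.
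\end{proof}

\subsection{A flat surface}

Let $\Im\alpha>0$ and $\theta=\arg M\in(0,\pi)$. Let $T$ be the closed triangle in the $\zeta$-plane with vertex set $V=\{0,N,M\}$. On its sides $[0,N]$, $[0,M]$, $[N,M]$ we erect closed half-strips $S_0$, $S_1$, $S_2$, outwards and at right angles. From $\Pi=T\cup S_0\cup S_1\cup S_2$ we make a surface $X$ by three isometric gluings.
\begin{itemize}
\item The two infinite edges of $S_2$ are identified by translation by $\alpha$. This turns $S_2$ into a half-infinite cylinder.
\item A sector $\Delta_0$ of angle $2\pi-\theta$ is inserted between the infinite edges of $S_0$ and $S_1$ that start at $0$.
\item A sector $\Delta_1$ of angle $\theta$ is inserted between the other infinite edges of $S_0$ and $S_1$.
\end{itemize}
Topologically, $X$ is a sphere with two punctures. It is flat except at the two points $0$ and $N\sim M$, where the total angle is $3\pi$.

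Let $\omega$ be the coordinate that equals $\zeta$ on $S_0$, continued clockwise around the vertex $0$. It maps $\Delta_0$ onto the sector $\theta-\frac{5\pi}2\le\arg\omega\le-\frac\pi2$, it equals $-\zeta$ on $S_1\cup T\cup S_2$, and it maps $\Delta_1$ onto the sector $-\frac{5\pi}2\le\arg(\omega+M)\le\theta-\frac{5\pi}2$. The edge $\omega=-M-it$ of $\Delta_1$ is glued to the edge $\omega=N-it$ of $S_0$. Thus $d\omega$ is single-valued on $X\setminus[0,N]$ and changes sign across $(0,N)$. Its square is a holomorphic quadratic differential on $X$ with two simple zeros.

Both ends of $X$ are conformally punctures. On the cylinder, $e^{-2\pi i(\zeta-N)/\alpha}$ is a coordinate with values in the punctured unit disk. At the other end we define $y\sim-2\pi i\omega$ by
\[
-2\pi i\omega=y-(N+M)\log y .
\]
One clockwise turn of $y$ changes $\omega$ by $-(N+M)$, which is the gluing translation. So $y$ maps this end conformally onto a punctured neighborhood of $\infty$.

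By uniformization there is a conformal map $z:X\to\C\setminus\{0\}$ with $z\to0$ in the cylinder and $z/y\to1$ at the other end. Since residues do not depend on the coordinate, we have
\[
-2\pi i\,z\frac{d\omega}{dz}=z-(N+M)+O(1/z)\quad(z\to\infty),\qquad
-2\pi i\,z\frac{d\omega}{dz}\to-\alpha\quad(z\to0).
\]
The square of this function is entire, so it equals $z^2-2(N+M)z+\alpha^2=D(z)$. Therefore $z$ is an isometry from $X$ onto $\C\setminus\{0\}$ with the metric \eqref{metric}. The image $\gamma$ of $[0,N]$ is a trajectory of length $N$, together with its endpoints, which are the zeros of $D$. The other two trajectories from the vertex $0$ start in the directions $\arg\omega=-\pi$ and $\arg\omega=-2\pi$, and they run to infinity inside $\Delta_0\cup S_1\cup\Delta_1$. Hence $\gamma$ is the only trajectory that joins the zeros. If $R$ is the branch of $\sqrt D$ on $\C\setminus\gamma$ with $R\sim z$ at infinity, then
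\begin{equation}\label{domega}
2\pi i\,d\omega=-\frac{R(z)}z\,dz,\qquad R(0)=-\alpha .
\end{equation}

Let $H\supset S_2$ be the closed half-plane bounded by the line through $N$ and $M$. For $\zeta\in H$, the \emph{height} $\hgt\zeta$ is the distance from $\zeta$ to that line. Let $\Omega\supset\Pi$ be obtained by attaching $H$ to $S_0\cup T\cup S_1$ along $[N,M]$, where overlapping parts are regarded as different sheets. The interior of $\Omega$ is simply connected. We define $Z$ on $\Pi$ as the map $\Pi\to X$ followed by $z$, and we extend it to $H$ with period $\alpha$. Then $Z$ preserves the lengths of paths, it is injective on the interior of $\Pi$, and
\begin{equation}\label{odeZ}
D(Z)\,Z'^2=-4\pi^2Z^2 .
\end{equation}
If $\Re\alpha<0$, then each vertical line in $\Sigma$ passes through $S_0$, $T$ and $H$, in this order. So $\Sigma\subset\Omega$, and this gives the extension in part (a).

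On $H$ we have
\begin{equation}\label{cyl}
Z(\zeta)=f\big(e^{-2\pi i(\zeta-N)/\alpha}\big),
\end{equation}
where $f$ is univalent in the unit disk and $f(0)=0$. The boundary of the cylinder has length $|\alpha|$. Lemma \ref{holder} and the Schwarz lemma therefore give
\begin{equation}\label{decay}
|Z(\zeta)|\le C|\alpha|\,e^{-2\pi\hgt\zeta/|\alpha|}\quad\text{on }H,\qquad |Z|\le C|\alpha|\quad\text{on }\Sigma\cap T .
\end{equation}
For the second bound we used that $|\zeta-N|\le|\alpha|$ on $\Sigma\cap T$.

\subsection{Dependence on the parameter}

Let $\alpha'\to\alpha$, where $\Im\alpha>0$. We map $X$ to the surface that belongs to $\alpha'$ by a map that is affine on $T$, affine and height preserving on the half-strips, and a rescaling of the angle on the sectors. Its dilatation tends to $1$. It induces a quasiconformal map $q$ of the $z$-sphere that fixes $0$ and $\infty$. By the compactness theorem for such maps \cite{LV}, $q/q(1)$ tends to the identity. Since $q$ takes the zeros of $D$ to the zeros for $\alpha'$, whose sum tends to $2(N+M)\ne0$, we also have $q(1)\to1$. So $Z$ depends continuously on $\alpha$ for $\Im\alpha>0$.

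In particular, $Z(N)$ is either always $\beta_1$ or always $\beta_2$. It tends to $0$ as $\alpha\to0$ by \eqref{decay}, while $|\beta_2|\ge N$. Thus $Z(N)=\beta_1$ and $Z(0)=\beta_2$, which completes part (a).

Now let $\alpha\to\alpha_0\in\mathbb R$. By Lemma \ref{holder} the functions $Z$ are locally bounded and locally equicontinuous on $S_0$. Their cluster set in $C(S_0)$ is connected, because it is a decreasing intersection of compact connected sets, namely the closures of the images of half-disks about $\alpha_0$. Each function in the cluster set solves \eqref{odeZ} in the interior of $S_0$ and has $Z(0)=\beta_2\neq0$. Near $\zeta=0$ this means $\chi(Z)^m=\zeta^2$, where $\chi$ is a fixed local coordinate at $\beta_2$, and $m=3$ or $m=4$ according as $\beta_2$ is a simple or a double zero of $D$. So the cluster set is finite, and hence it is a single function.

If $\alpha_0<0$, then equicontinuity and the identity theorem extend the convergence from $S_0$ to $\Sigma$. Together with \eqref{decay} this proves part (b).

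If $-N\le\alpha_0<0$, then \eqref{cyl} persists in the limit. The limit $f$ is continuous on the closed disk, with $f(0)=0$ and $f(1)=\beta_1\ne0$. By Hurwitz' theorem it is univalent in the open disk. The sets in part (c) are the images under $f$ of concentric circles, and part (c) follows. \qed

\section{Proof of Theorem \ref{thm2}}

\subsection{Preliminaries}

Until the last step of the proof we assume $\Im\alpha>0$. Let $P$ be the monic multiple of $L_n^{(\alpha)}$. Its zeros are simple and different from $0$. We put
\[
\rho(z)=d(z,\{\beta_1,\beta_2\}),\qquad h=\frac1{2\pi}\log\frac1\eps .
\]

\begin{lemma}\label{rho}
We have $\rho(Z(\zeta))\ge\dist(\zeta,V)$ on $\Pi$, with equality on $T$. For $x\in T$, the open disk about $x$ of radius $\dist(x,V)$ lies in the interior of $\Pi$.
\end{lemma}

\begin{proof}
Consider the function on $X$ that equals $\dist(\zeta,V)$ on $\Pi$, and the distance to the apex on $\Delta_0$ and $\Delta_1$. It is continuous across all gluings, it is $1$-Lipschitz on each piece, and it vanishes at both cone points. So it is at most $\rho$. Equality on $T$ follows from convexity. A point $\zeta$ of the plane outside the interior of $\Pi$ lies in the outer normal cone of $T$ at some vertex $p$, and then $|\zeta-x|\ge|p-x|$.
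\end{proof}

Suppose that a shifted index exists, that is, $\Re\alpha<-3/4$. By Stirling's formula, $J(w)=O(1/(1+|w|))$ for $\Re w\ge0$. If $\Re M<0$, this applies directly to \eqref{deftau}, and $\eps\ge1/2$. If $\Re M\ge0$, then the reflection formula gives
\[
2\pi i\tau=J(M)+\log(1-e^{2\pi i\alpha})
\]
with the principal logarithm, and $|1-e^{2\pi i\alpha}|\asymp\eps$. In both cases
\begin{equation}\label{tau}
\tau=ih+O\big(1/(1+\Im M)\big).
\end{equation}
Put $\zeta_k^*=x_k+\tau$ for shifted $k$, and $\zeta_k^*=x_k$ otherwise. If $\zeta_k\ne\zeta_k^*$, then $x_k$ is within $O(1)$ of $0$, $N$ or $\Re M$, so that $\delta_k\le C(1+\Im M)$. Since $|\zeta_k-\zeta_k^*|\le|\Re\tau|$, we obtain
\begin{equation}\label{proj}
|\zeta_k-\zeta_k^*|\le C/\delta_k .
\end{equation}

If $h>1$, then the side $[N,M]$ has slope $O(\eps)$, and $\eps h=O(1)$. So for shifted $k$ the points $\zeta_k$ and $\zeta_k^*$ are within $O(1)$ of $S_2$. If $h\le1$, or if $k$ is not shifted, then $\zeta_k-x_k=O(1)$. In all cases Lemma \ref{rho} gives
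\begin{equation}\label{rhow}
\rho(w_k)\ge\delta_k-C .
\end{equation}

\subsection{The differential equation}

Let $z_0\notin\{0,\beta_1,\beta_2\}$. The metric \eqref{metric} is complete on $\C\setminus\{0\}$. Hence a local solution $z(t)$ of \eqref{odeZ} with $z(0)=z_0$ continues analytically to the disk $|t|<\rho(z_0)$. We call it a \emph{flat chart} at $z_0$. It is unique up to $t\mapsto-t$.

\begin{lemma}\label{univ}
In a flat chart, $s(t)=\log z(t)$ is univalent on $|t|<\rho(z_0)$.
\end{lemma}

\begin{proof}
Otherwise a straight segment is mapped onto a geodesic loop of the holomorphic quadratic differential $D(e^s)\,ds^2$ in the $s$-plane. This is impossible, because in a simply connected domain two points are joined by at most one geodesic of such a differential \cite[Theorem 14.2.1]{Strebel}.
\end{proof}

By the Laguerre equation $zP''+(\alpha+1-z)P'+nP=0$, the function $v=z^{\alpha/2}e^{-z/2}P$ satisfies
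\begin{equation}\label{odev}
\frac{d^2v}{ds^2}=\frac14D(e^s)\,v,\qquad s=\log z .
\end{equation}
In a flat chart we have $s'^2=-4\pi^2/D$. The Liouville transformation therefore shows that $W=D^{1/4}v$ solves
\begin{equation}\label{odeW}
W''+(\pi^2+\psi)W=0,\qquad |\psi|\le3/\rho^2 .
\end{equation}
Here $2\psi$ is the Schwarzian derivative of $s$. The bound on $\psi$ follows from Lemma \ref{univ} and the Kraus--Nehari inequality \cite{Duren}: the Schwarzian derivative of a univalent function on a disk of radius $\rho$ has modulus at most $6/\rho^2$ at the center.

\subsection{The outer function}

The function
\[
u=\frac{z-\alpha-R}{2z}=\frac{2N}{z-\alpha+R}
\]
is analytic on the simply connected domain $\overline\C\setminus\gamma$. By \eqref{domega} it has $u(0)=-N/\alpha$, and $u\sim N/z$ at infinity. It satisfies $zu(1-u)=N+\alpha u$. Hence $u\ne0,1$ on $\C\setminus\gamma$, and $z=N/u+M/(1-u)$. We define
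\[
G=\Big(\frac Nu\Big)^n\Big(\frac N{uR}\Big)^{1/2}(1-u)^Me^{zu-N},\qquad \Phi=\frac PG,
\]
where the square root is $1$ and $\log(1-u)$ is $0$ at infinity. Then $\Phi$ is analytic on $\overline\C\setminus\gamma$, and $\Phi(\infty)=1$. The logarithmic derivative of $R^{1/2}G$ is $u$.

\begin{proposition}\label{outer}
\begin{enumerate}
\item[\rm(a)] After multiplication by a constant, the solution $W$ on the interior of $\Omega$ is
\[
W(\zeta)=\begin{cases} e^{\pi i\zeta}\,\Phi(Z(\zeta)) & \text{on } S_0\setminus[0,N],\\ i\,e^{-\pi i\zeta}\,\Phi(Z(\zeta)) & \text{on } (T\cup S_1\cup H)\setminus[0,N].\end{cases}
\]
\item[\rm(b)] If $\Re\alpha<0$ and $|\alpha|\ge1$, then $\Phi(0)=e^{2\pi i\tau}\big(1+O(1/|\alpha|)\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The logarithmic derivative of $R^{1/2}z^{\alpha/2}e^{-z/2}G$ is $-R/(2z)$. By \eqref{domega}, $W$ is therefore a constant multiple of $e^{\pi i\omega}\Phi$ on either side of $(0,N)$. Near $\beta_2$ we have $G\sim\mathrm{const}\cdot(z-\beta_2)^{-1/4}$. Going from the $S_0$ side of $\gamma$ to the $T$ side is one clockwise turn about $\beta_2$, and it multiplies this leading term by $i$. Since $W$ is continuous across $(0,N)$, part (a) follows by letting $\zeta\to0$.

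For part (b) we first show that
\begin{equation}\label{G0}
G(0)=(-\alpha)^n(M/\alpha)^Me^{-N}
\end{equation}
with the principal power. At $z=0$ we have $uR=N$ and $1-u=M/\alpha\notin\mathbb R$, so only the branches are in question. Since $\gamma$ moves continuously with $\alpha$, it suffices to check them for $\alpha\to i\infty$. By Lemma \ref{holder}, $\gamma$ then lies in $|z-\alpha|\le C\sqrt{N|\alpha|}$. The set $|z-\alpha|\ge|\alpha|/2$ is connected and contains $0$ and $\infty$, and on it $u\to0$ and $uR/N\to1$ uniformly. This proves \eqref{G0}.

By \eqref{explicit} we have $P(0)=\Gamma(-\alpha)/\Gamma(\frac12-M)$. Hence
\[
\Phi(0)=\frac{\Gamma(-\alpha)}{\sqrt{2\pi}\,(-\alpha)^{-\alpha-1/2}e^{\alpha}}\cdot\frac{\sqrt{2\pi}\,(-M)^{-M}e^{M}}{\Gamma(\frac12-M)} .
\]
The first factor is $1+O(1/|\alpha|)$ by Stirling's formula, and the second is $e^{2\pi i\tau}$.
\end{proof}

\subsection{A local formula}

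\begin{proposition}\label{local}
Let $\sigma_-$ and $\sigma_+$ be polygonal paths in the interior of $\Omega$ that start at $\zeta_0$, with the following properties.
\begin{itemize}
\item Along $\sigma_-$ the imaginary part does not increase, and $\sigma_-$ ends with a vertical ray in $S_0$.
\item Along $\sigma_+$ the imaginary part does not decrease, and $\sigma_+$ ends with a ray in $S_1$ perpendicular to $[0,M]$, or with a ray in $H$ perpendicular to $[N,M]$.
\item $\int_{\sigma_\pm}\rho(Z(\zeta))^{-2}|d\zeta|\le\eta$.
\end{itemize}
Put $\lambda=1$ if $\sigma_+$ ends in $S_1$, and $\lambda=\Phi(0)$ if it ends in $H$. Let $B\ge1$, and let $\eta$ be small in terms of $B$. Then on the disk $|\zeta-\zeta_0|\le B$, the function $W$ is a nonzero multiple of
\[
e^{\pi i\zeta}\big(1+O(\eta)\big)+i\lambda e^{-\pi i\zeta}\big(1+O(\eta)\big),
\]
with constants that depend only on $B$.
\end{proposition}

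\begin{proof}
Following \cite[Chapter 6]{Olver}, we solve along $\sigma_+$ the equation
\[
g(\zeta)=1+\frac1{2\pi i}\int_\zeta^\infty\big(1-e^{2\pi i(t-\zeta)}\big)\psi(t)g(t)\,dt .
\]
We have $|e^{2\pi i(t-\zeta)}|\le1$ and $\int|\psi|\,|dt|\le3\eta$. Iteration gives a solution with $g=1+O(\eta)$ and $g'=O(\eta)$, and with $g\to1$ and $g'\to0$ at the far end. Then $Y_+=e^{\pi i\zeta}g$ solves \eqref{odeW}. In the same way $\sigma_-$ gives a solution $Y_-$ that is close to $e^{-\pi i\zeta}$.

Since $\rho$ is $1$-Lipschitz, the third assumption implies $\rho(Z(\zeta_0))\ge1/\eta$. So $\psi=O(\eta^2)$ on the disk, and Gronwall's inequality gives $Y_\pm=e^{\pm\pi i\zeta}(1+O(\eta))$ there. In particular $Y_+$ and $Y_-$ are linearly independent.

At the far ends of $\sigma_-$ and $\sigma_+$, the function $\Phi\circ Z$ tends to $1$ and to $\lambda$, respectively, and its derivative tends to $0$. We evaluate the Wronskians there with Proposition \ref{outer}(a), and find
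\[
WY_-'-W'Y_-=-2\pi i,\qquad WY_+'-W'Y_+=2\pi i\cdot i\lambda .
\]
Hence $W$ is a nonzero multiple of $Y_++i\lambda Y_-$.
\end{proof}

To check the third assumption, we use that a segment or ray at distance at least $\ell$ from $V$ satisfies
\begin{equation}\label{segment}
\int\dist(\zeta,V)^{-2}\,|d\zeta|\le12/\ell .
\end{equation}

\begin{lemma}\label{paths}
Let $0<x<N$ and $\ell=\dist(x,V)$. Then there are paths from $\zeta_0=x$ as in Proposition \ref{local}, with $\eta=C/\ell$. The path $\sigma_+$ ends in $S_1$ if $x\le\Re M$, and in $H$ otherwise.
\end{lemma}

\begin{proof}
Let $\sigma_-$ be the downward vertical ray. Put $p=0$ if $x\le\Re M$, and $p=N$ otherwise. Then $x$ lies between $p$ and $\Re M$. So the triangle $p,x,M$ has acute angles at $p$ and $M$, and $|x-p|\le|M-p|$. Let $y\in[p,M]$ be the point with $|y-p|=|x-p|/2$. We let $\sigma_+$ consist of $[x,y]$ and the outer normal ray of $T$ at $y$. The imaginary part increases along $\sigma_+$.

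Both $x$ and $y$ are at distance at least $\ell/2$ from $p$ and from $M$. Because the two angles are acute, all of $[x,y]$ is at distance at least $\ell/3$ from $p$ and $M$. It is at distance at least $\ell$ from the third vertex of $T$, since $\Re y$ lies between $p$ and $x$. Along the two rays the distances to the vertices increase. Now Lemma \ref{rho} and \eqref{segment} apply.
\end{proof}

\subsection{Placing most of the zeros}

Suppose that the first inequality in \eqref{main} does not hold with an absolute constant for $\Im\alpha>0$. Then there is a sequence of pairs $(n,\alpha)$ along which the best constant tends to infinity. We shall find a subsequence along which it is bounded. Until this is done, limits refer to the sequence, constants may depend on it, and we pass to subsequences freely. We may assume that one of the following cases holds.
\begin{enumerate}
\item[I.] $\eps$ is bounded away from $0$.
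\item[II.] $\eps=|\alpha+j|\to0$ with $j\in\{1,\dots,n\}$, and $j\to\infty$.
\item[III.] $\eps=|\alpha+j|\to0$ with $j\in\{1,\dots,n\}$ fixed.
\end{enumerate}
In case I all differences $\zeta_k^*-x_k$ are bounded, by \eqref{tau}. In cases II and III we have $h\to\infty$, and the shifted indices are $n-j+1,\dots,n$.

Let $K$ be a large fixed integer. We call $k$ \emph{regular} if $\delta_k\ge K$, or if $k$ is shifted and we are in case II or III. At most $6K$ indices are not regular. We now assign distinct zeros $z_k$ to the regular indices, so that $d(z_k,w_k)=O(1/\delta_k)$.

\subsubsection*{Case I, and unshifted indices in cases II and III}

We apply Proposition \ref{local} and Lemma \ref{paths} at $x_k$, with a fixed $B\ge|\zeta_k^*-x_k|+1$. If $k$ is shifted, then $|\alpha|\ge N-x_k\ge\delta_k-1$, so Proposition \ref{outer}(b) gives $\lambda=e^{2\pi i\tau}(1+O(1/\delta_k))$. Since $e^{2\pi ix_k}=-i$, we find in either case that $W$ is a multiple of
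\[
\sin\pi(\zeta-\zeta_k^*)+O(1/\delta_k),\qquad|\zeta-\zeta_k^*|\le1 .
\]
For large $K$, Rouch\'e's theorem gives a zero
\begin{equation}\label{placed}
z_k=Z(\zeta_k'),\qquad\zeta_k'=\zeta_k^*+O(1/\delta_k),
\end{equation}
with a constant that does not depend on $K$. By \eqref{proj}, $d(z_k,w_k)=O(1/\delta_k)$.

The points $\zeta_k'$ are distinct. This is clear for two indices of the same kind. Suppose that $k$ is unshifted, $l$ is shifted, and $|k-l|\le|\tau|+1$. Then $x_k=\Re M+O(1)$, so that $\Im M\ge K-O(1)$ and $\tau=O(1/K)$. Again $\zeta_k'\ne\zeta_l'$. All the $\zeta_k'$ lie in the interior of $\Pi$ by Lemma \ref{rho}, so the $z_k$ are distinct.

\subsubsection*{Shifted indices in case II}

We take $\zeta_0=\zeta_k^*\in H$. Let $\sigma_+$ be the ray in $H$ perpendicular to $[N,M]$. Let $\sigma_-$ go horizontally to the line $\Re\zeta=N-j/2$, and then vertically down. Both paths stay within $O(1)$ of $\Pi$. Their distance from $V$ is at least $c\ell_k$, where
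\[
\ell_k=\min(j,h+\delta_k).
\]
Note that $\ell_k\to\infty$ uniformly in $k$, and that $\ell_k\ge\delta_k/2$. By Lemma \ref{rho} and \eqref{segment}, Proposition \ref{local} applies with $\eta=C/\ell_k$ and $\lambda=e^{2\pi i\tau}(1+O(1/j))$. We obtain \eqref{placed} with the better error $O(1/\ell_k)$.

Thus $\zeta_k'-\zeta_l'=k-l+o(1)$ uniformly, while $\alpha=-j+o(1)$. So these $j$ points are distinct modulo $\alpha$, and the zeros are distinct by \eqref{cyl}. They lie in the cylinder at height $h+O(1)$, so they also differ from the zeros with unshifted index.

\subsubsection*{Shifted indices in case III}

Write $L_n^{(\alpha)}(y/n)=\sum b_ly^l$. By \eqref{explicit},
\begin{equation}\label{ratio}
\frac{b_{l+1}}{b_l}=-\frac{n-l}{n(l+1)(\alpha+l+1)},\qquad0\le l<n .
\end{equation}
Hence $|b_l/b_j|\asymp\eps$ for $l<j$, and $|b_l/b_j|\le C^{l-j}$ for $l>j$. By Rouch\'e's theorem, a small fixed disk $|y|\le c$ contains exactly $j$ zeros. In this disk the terms with $l<j$ have a sum of modulus $\asymp\eps|b_j|$, and the other terms have a sum of modulus $\asymp|b_jy^j|$. So the $j$ zeros satisfy $|nz|\asymp\eps^{1/j}$. We assign them to the shifted indices in any order.

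For $|z|\le|\beta_1|$, the quotient $|D(z)|^{1/2}/|\alpha|$ lies between $1-|z/\beta_1|$ and $1+|z/\beta_1|$. Therefore
\[
\rho(z)=\frac{|\alpha|}{2\pi}\log\Big|\frac{\beta_1}z\Big|+O(1),\qquad 0<|z|\le|\beta_1| .
\]
Since $|\beta_1|\asymp1/n$ by \eqref{betas}, and $|\alpha|=j+O(\eps)$, we get $\rho(z_k)=h+O(1)$. We also get $\rho\ge h-O(1)$ on the segment from $z_k$ to $0$. This segment therefore misses the boundary of the cylinder, on which $\rho\le|\alpha|$. So $z_k$ lies in the cylinder. There $\rho$ and the height differ by at most $|\alpha|$, so the height of $z_k$ is $h+O(1)$. The same is true of $w_k$, and the circumference is bounded. Thus $d(z_k,w_k)=O(1)$, which suffices because $\delta_k\le j+1$.

\subsection{The remaining zeros}

We call the zeros found so far \emph{placed}. At most $6K$ zeros are not placed.

\begin{lemma}\label{chain}
The function $\rho$ is bounded on the zeros that are not placed.
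\end{lemma}

\begin{proof}
Suppose that $z^*$ is a zero that is not placed, and that $\rho^*=\rho(z^*)\to\infty$. Let $z(t)=e^{s(t)}$ be a flat chart at $z^*$. Recall that $s$ is univalent on $|t|<\rho^*$ and that $|s'|=2\pi|D|^{-1/2}$. We use the classical estimates for univalent functions \cite{Duren}.

First suppose that $D(z^*)$ is bounded, so that $|s'(0)|\ge c$. By Koebe's theorem, the image of $s$ contains a disk about $s(0)$ whose radius tends to infinity. This disk contains no logarithm of $\beta_1$ or $\beta_2$. So each of the quotients $z^*/\beta_1$ and $z^*/\beta_2$ tends to $0$ or to $\infty$. Next, Bieberbach's inequality gives $|s''(0)/s'(0)|\le4/\rho^*$, while $s''/s'=-\frac12s'\,zD'(z)/D(z)$. Hence
\[
\frac{z^*}{z^*-\beta_1}+\frac{z^*}{z^*-\beta_2}\to0 .
\]
Each term tends to $0$ or to $1$, so both quotients tend to $0$. It follows that $\alpha^2=D(0)\sim D(z^*)$ is bounded, which excludes case II. By \eqref{betas} we also get $\beta_1=O(1/n)$, and hence $nz^*\to0$. In case I the ratios \eqref{ratio} are bounded, so there is no such zero. In case III all such zeros are placed. This is a contradiction.

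Now suppose that $D(z^*)\to\infty$. Then $s'(0)\to0$, and $s'(t)/s'(0)\to1$ locally uniformly by the distortion theorem. So on each fixed disk $z(t)$ is eventually injective, and $D(z(t))\to\infty$. By \eqref{odeW}, a multiple of $W$ tends to $\sin\pi t$ locally uniformly. Thus for $l=0,\dots,6K$ there is exactly one zero $t_l$ near $l$, and $t_l\to l$. The $6K+1$ zeros $z(t_l)$ of $P$ are distinct, so one of them is placed. Let $l\ge1$ be the least index for which this happens, say $z(t_l)=z_k$. Then $\rho(z_k)\to\infty$ and $D(z_k)\to\infty$. In particular $k$ is not a shifted index in case III.

We claim that there are placed zeros of the form $Z(\zeta_k'+1+o(1))$ and $Z(\zeta_k'-1+o(1))$. For a shifted index in case II, they belong to its two cyclic neighbors among the shifted indices, because $Z$ has the period $\alpha=-j+o(1)$ on $H$. In the other cases $\rho(z_k)\le\delta_k+O(1)$, so $\delta_k\to\infty$. Then $k\pm1$ are regular, and the claim follows from \eqref{placed}. Here we use that $\Im M\to\infty$ and $\tau\to0$ if $k-1,k,k+1$ are not all of the same kind.

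The coordinates $t$ and $\zeta$ are related by $t-t_l=\pm(\zeta-\zeta_k')$. So one of the two zeros in the claim is $z(t_{l-1})$. This contradicts the choice of $l$.
\end{proof}

\begin{lemma}\label{airy}
Suppose that $n\to\infty$ and $|M|\to\infty$. Then $d(\beta_1,\beta_2)\to\infty$, and exactly $K-1$ of the zeros that are not placed stay at bounded distance from $\beta_2$.
\end{lemma}

\begin{proof}
In \eqref{odev} we put $s=\log\beta_2+\kappa t$, where $\kappa^3=4/(\beta_2(\beta_2-\beta_1))$. We get $v_{tt}=Qv$ with
\[
Q(t)=\frac{e^{\kappa t}-1}\kappa\Big(1+\frac{\beta_2(e^{\kappa t}-1)}{\beta_2-\beta_1}\Big).
\]
By \eqref{betas} and $\beta_2-\beta_1=4\sqrt{NM}$, both $\kappa$ and $\kappa\beta_2/(\beta_2-\beta_1)$ tend to $0$. So $Q(t)\to t$ locally uniformly, and the metric \eqref{metric} tends to $|t|^{1/2}|dt|/\pi$. Thus points at bounded distance from $\beta_2$ correspond to bounded $t$, and $d(\beta_1,\beta_2)\to\infty$.

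We choose the cube root $\kappa$ so that $\gamma$ starts in the direction of negative $t$. For $\zeta$ near a fixed positive number, the $t$-coordinate of $Z(\zeta)$ then tends to $t=-(3\pi\zeta/2)^{2/3}$. At this point, up to a common factor,
\[
\Ai(t)=\cos\pi(\zeta-\tfrac14)+O(1/\zeta),\qquad\Bi(t)=-\sin\pi(\zeta-\tfrac14)+O(1/\zeta),
\]
and the $k$th zero $a_k$ of $\Ai$ corresponds to $\zeta=x_k+O(1/k)$, see \cite[Chapter 11]{Olver}.

A multiple of $v$ converges locally uniformly to a nonzero combination of $\Ai$ and $\Bi$. By \eqref{placed}, the limit has a zero with $\zeta=x_k+O(1/k)$ for every $k\ge K$. Letting $k\to\infty$, we see that the limit is a multiple of $\Ai$. By Hurwitz' theorem, the zeros of $P$ at bounded distance from $\beta_2$ tend to $a_1,a_2,\dots$, one to each. If $K$ was chosen large enough, then $z_k$ tends to $a_k$ for every fixed $k\ge K$.

Finally, a placed zero $z_k$ with $k\to\infty$ either has $\rho(z_k)\to\infty$ or stays at bounded distance from $\beta_1$. So it does not stay near $\beta_2$. The zeros in question are therefore those that tend to $a_1,\dots,a_{K-1}$.
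\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

It remains to match the zeros that are not placed with the indices that are not regular. For these indices $\delta_k<K$, and $w_k$ is at bounded distance from $\beta_1$ or $\beta_2$. By Lemma \ref{chain} the same is true of the zeros.

If $n$ or $M$ is bounded, then $d(\beta_1,\beta_2)\le\min(N,|M|)$ is bounded, and any matching will do. Otherwise Lemma \ref{airy} applies. We match its $K-1$ zeros with $k=1,\dots,K-1$. All other remaining zeros and points $w_k$ are at bounded distance from $\beta_1$, and we match them arbitrarily. In both cases $d(z_k,w_k)=O(1/\delta_k)$ for all $k$ along a subsequence. This is the desired contradiction. So the first inequality in \eqref{main} holds for $\Im\alpha>0$ with an absolute constant.

For the second inequality we put $\Lambda=n+|\alpha|$. By Lemma \ref{holder}, \eqref{decay} and \eqref{tau} we have $|w_k|\le C\Lambda$. We claim that for each $B$ there is a constant $C_B$ such that
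\begin{equation}\label{euclid}
|z-w_k|\le C_B\sqrt{\Lambda/\delta_k}\,\big(d(z,w_k)+1/\delta_k\big)\qquad\text{if }d(z,w_k)\le B .
\end{equation}
For bounded $\delta_k$ this follows from Lemma \ref{holder}. For large $\delta_k$, the flat chart at $w_k$ is defined on $|t|<\delta_k/2$ by \eqref{rhow}. On this disk $|z(t)-w_k|\le C\sqrt{\Lambda\delta_k}$ by Lemma \ref{holder}. The Schwarz lemma gives $|z(t)-w_k|\le C\sqrt{\Lambda/\delta_k}\,|t|$, and $z=z(t)$ for some $t$ with $|t|=d(z,w_k)$. This proves \eqref{euclid}, and with it the second inequality in \eqref{main}.

Finally, let $\alpha$ be real. We apply the result to $\alpha+ib$ and let $b\downarrow0$. The set of shifted indices does not change, and the points $w_k$ converge by Theorem \ref{thm1}(b). Along a subsequence the numbered zeros converge as well. The second inequality passes to the limit. So does the first, because $d$ is lower semicontinuous in $(\alpha,z,z')$. Indeed, outside small disks about $0,\beta_1,\beta_2$ the ratio of the length elements tends to $1$ uniformly. A path can be diverted along the boundaries of these disks at a small cost in the limit metric. The only exception is the disk about $0$ when $\alpha\ne0$. In that case a path of bounded length either stays away from $0$ or tends to $0$ entirely. \qed

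\section{Proofs of Theorem \ref{thm3} and Corollary \ref{cor}}

\subsection{The upper bound}

By conjugation and continuity we may assume $\Im\alpha>0$. For $0\le x\le N$ let $\xi(x)=NF_{A,r}(x/N)$. This is $Z(x)$ for $x\le\Re M$, and $Z(x+ih)$ otherwise. We couple $z_k$ with the points $\xi(x)$, where $(k-1)N/n\le x\le kN/n$. For these $x$ we have $|x-x_k|<1$.

If $h=0$, or if $x$ and $x_k$ are on the same side of $\Re M$, then $d(\xi(x),w_k)\le C$ by \eqref{tau}. So \eqref{main} and \eqref{euclid} give
\begin{equation}\label{close}
|\xi(x)-z_k|\le C\sqrt{\Lambda/\delta_k}.
\end{equation}
The other $x$ form a set of measure at most $2$. They occur only if $h>0$. In that case $|\alpha|\le n+1$, and so $|\xi(x)-z_k|\le C\Lambda\le C\sqrt{n\Lambda}$. Since $\sum_k\delta_k^{-1/2}\le C\sqrt n$, we obtain
\[
\mathcal W(\nu,\mu_{A,r})\le CN^{-2}\sqrt{n\Lambda}\le C\sqrt{1+|A|}\,/n .
\]

\subsection{The lower bound}

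Suppose that the lower bound fails along a sequence of pairs $(n,\alpha)$ with $\Im\alpha\ge0$. We may assume that $A\to A_0\in\C\cup\{\infty\}$ and $r\to r_0\in[0,\infty]$.

First let $(A_0,r_0)\ne(1,\infty)$. We claim that on some fixed interval $I$, and with some fixed $c>0$,
\begin{equation}\label{bilip}
|F_{A,r}(x)-F_{A,r}(x')|\ge c\sqrt{1+|A|}\,|x-x'| .
\end{equation}
If $A_0\ne1$, then $F_{A,r}=Z_A$ on a fixed interval $[0,a]$, since either $r=0$ or $1-\Re A$ is bounded below by a positive number. We take $a$ small. Then $Z_A$ is analytic in a fixed disk about $a/2$. By Lemma \ref{holder} and \eqref{betas}, it is within $C\sqrt{1+|A|}$ of both turning points there, and $|Z_A|\ge c(1+|A|)$. So \eqref{odeZ} gives $|Z_A'|\ge c\sqrt{1+|A|}$. Together with Cauchy's estimate for $Z_A''$, this gives \eqref{bilip} near $a/2$. If $A_0=1$ and $r_0<\infty$, then $F_{A,r}$ converges in a complex neighborhood of $1/2$ to the nonconstant analytic function $Z_1(x+ir_0/2\pi)$, and \eqref{bilip} follows again.

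By \eqref{bilip}, the set of $x\in I$ for which $F_{A,r}(x)$ is within $c|I|\sqrt{1+|A|}/(4n)$ of an atom of $\nu$ has measure at most $|I|/2$. The rest of $I$ contributes at least $c|I|^2\sqrt{1+|A|}/(8n)$ to $\mathcal W(\nu,\mu_{A,r})$. This is a contradiction.

Now let $(A_0,r_0)=(1,\infty)$. Then $\alpha=-j+o(1)$ with an integer $j\le n$, and $j/N\to1$. In particular $n\to\infty$. By Lemma \ref{holder}, \eqref{decay} and \eqref{main}, both measures are supported in shrinking neighborhoods of $0$ and $1$. The mass near $0$ is $j/n$ for $\nu$, and it is $\Re A=(j+o(1))/N$ for $\mu_{A,r}$. The difference is $(1+o(1))/(2n)$, and it has to be moved over a distance $1+o(1)$. This is again a contradiction, and Theorem \ref{thm3} is proved. \qed

\subsection{Proof of Corollary \ref{cor}}

Let $A_n$ and $r_n$ be the parameters of Theorem \ref{thm3} for $(n,\alpha_n)$. Then $A_n\to A$. If $A\notin[0,1]$, then $r_n=0$ for large $n$. Scaling by $n$ in place of $N$ does not affect the limits.

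Consider a subsequence with $\Im\alpha_n\ge0$ and $r_n\to r\in[0,\infty]$. By Theorem \ref{thm1}(b), $F_{A_n,r_n}(x)\to F_{A,r}(x)$ for every $x\ne1-\Re A$. So by Theorem \ref{thm3} the zero counting measures tend to $\mu_{A,r}$.

Subsequences with $\Im\alpha_n\le0$ are handled by conjugation. For real $A$ this gives the same limit. Indeed, $\mu_{0,r}=\mu_{0,0}$, and each of the measures $\mu_{A,0}$ with $A\in\mathbb R$, and $\mu_{A,r}$ with $0<A\le1$, is the limit for a suitable real sequence. These measures are therefore symmetric in the real axis. This proves part (a) and the sufficiency in part (b).

For $0<A\le1$, the measures $\mu_{A,r}$ with different $r$ are different, by Theorem \ref{thm1}(c). So a limit distribution can exist only if $(r_n)$ has a single limit point in $[0,\infty]$. This proves the necessity.

Finally, we use \eqref{close} with $x=x_k$, which extends to real $\alpha$ by continuity. It shows that every rescaled zero is within $O(n^{-1/2})$ of the range of $F_{A_n,r_n}$. By Theorem \ref{thm1}(b), and by \eqref{decay} if $A=0$, the limit points of these ranges lie in the closure of the range of $F_{A,r}$. This closure is the support of $\mu_{A,r}$, together with the point $Z_1(0)=1$ if $A=1$. \qed

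\end{document}
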